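\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Connectedness of spaces of sections of flag bundles on curves}
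\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be any principal bundle under a reductive group $G$ on a curve of genus $g$, and let $P$ be a maximal parabolic subgroup. We prove that the space of degree $d$ sections of $E/P$ is empty or connected for all but at most $cg$ values of $d$, where $c$ is an explicit constant depending only on $G$. This applies to the locally free locus of the Quot scheme of any vector bundle on any curve, including the arbitrarily long ranges of degrees in which it is reducible. On $\bP^1$ we prove a Lefschetz theorem for the homotopy groups of spaces of sections, valid for every parabolic, bundle and degree. Finally, spaces of complete flags on $\bP^1$ can have exponentially many connected components, and deciding whether they are nonempty is NP-complete.
\end{abstract}

\maketitle

\section{Introduction}
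Let $C$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $k$ of any characteristic. Let $G$ be a connected reductive group, $P\neq G$ a parabolic subgroup, and $E$ a principal $G$-bundle on $C$. Let $\Sigma$ be the set of \emph{marked nodes} of $P$, that is, the simple roots which are not roots of its Levi factor. Each $\alpha\in\Sigma$ determines a maximal parabolic $P^\alpha\supseteq P$, and we fix a line bundle $\cO(1)$ on $E/P^\alpha$ which is the ample generator on each fiber. A section $\sigma$ of $E/P\to C$ induces sections $\sigma_\alpha$ of $E/P^\alpha$. For $d=(d_\alpha)_{\alpha\in\Sigma}$, let $\Sec_d(E/P)$ be the scheme of sections with $\deg\sigma_\alpha^*\cO(1)=d_\alpha$. It carries an \emph{Abel map}
\[
\Sec_d(E/P)\to\prod_{\alpha\in\Sigma}\Pic^{d_\alpha}(C),\qquad \sigma\mapsto(\sigma_\alpha^*\cO(1))_\alpha .
\]
When $E/P$ is the Grassmann bundle of rank $n$ quotients of a vector bundle $E$, this scheme is the locus $\Quot^{n,d}_C(E)^\circ$ of locally free quotients in the Quot scheme, and the Abel map is the determinant.

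For the trivial bundle on $\bP^1$, these spaces are irreducible whenever they are nonempty \cite{Tho,KP,Per}. For a fixed bundle on any curve, they are irreducible in sufficiently positive degree, by Popa and Roth \cite{PR} for Quot schemes and by Holla \cite{Hol} in general. In large degree, de Jong, He and Starr \cite{dJHS} and Zhu \cite{Zhu} constructed components on which the general fiber of the Abel map is rationally connected. For the remaining degrees, Lin and Lysek \cite{LL} treated the case of Grassmann bundles on $\bP^1$. They classified the components of $\Quot^{n,d}_{\bP^1}(E)^\circ$ and used the classification to show that it is connected.

The range of degrees left out by the irreducibility theorems cannot be bounded in terms of $G$ and $g$. For instance, if $E=\cO^{\oplus2}\oplus\cO(e)^{\oplus2}$ on $\bP^1$ and $e\le d<2e$, then $\Quot^{2,d}_{\bP^1}(E)^\circ$ has $d-e+1$ components, by the classification in \cite{LL}. We show that connectedness, unlike irreducibility, holds uniformly in the bundle, for every group and in every genus. Our proofs do not require knowing the components.

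\subsection{Connectedness in arbitrary genus}

\begin{definition}
We call $P$ \emph{sparse} if no two of its marked nodes are adjacent in the Dynkin diagram. For $\alpha\in\Sigma$, the \emph{second minimum} $\delta_\alpha(E)$ is the smallest integer $\delta$ such that $E/P^\alpha$ has two distinct sections of degree at most $\delta$.
\end{definition}

Every maximal parabolic is sparse. So is the stabilizer of a flag of proper nonzero subspaces, no two of which have consecutive dimensions. Let $N$ be the sum of the heights of the positive roots of $G$, and set $c=103N$.

\begin{theorem}\label{thm:main}
Let $P$ be sparse and let $E$ be any $G$-bundle on $C$. Suppose that
\[
d_\alpha\ge\delta_\alpha(E)+cg\qquad\text{for all }\alpha\in\Sigma.
\]
Then $\Sec_d(E/P)$ is nonempty and connected. Moreover, every fiber of the Abel map is nonempty, and any two points of a fiber are joined by a chain of rational curves in that fiber.
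\end{theorem}

Here a rational curve means the image of an open subset of $\bP^1$. If $P$ is maximal and $d$ is less than the second minimum, then $\Sec_d(E/P)$ has at most one point. This gives the following.

\begin{corollary}\label{cor:max}
Let $P$ be maximal. For every $G$-bundle $E$ on $C$, the space $\Sec_d(E/P)$ is empty or connected for all but at most $cg$ values of $d$. In particular, this holds for $\Quot^{n,d}_C(E)^\circ$ for every vector bundle $E$.
\end{corollary}

For $g=0$ there are no exceptions, and the case $G=\mathrm{GL}_{m+n}$ is the connectedness theorem of \cite{LL}. We have not optimized $c$, but the term $cg$ in Theorem \ref{thm:main} has the correct order in $g$. Indeed, on a general complex curve of even genus $g\ge4$, the trivial $\bP^1$-bundle has second minimum $0$. Its space of sections of degree $g/2+1$ is disconnected, with one component for each of the finitely many pencils of that degree \cite[Chapter V]{ACGH}.

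\subsection{A Lefschetz theorem on $\bP^1$}
In genus zero we can treat all parabolics, all degrees, and higher homotopy groups. For $r\ge1$, let $J_r$ be the set of nodes at distance less than $r$ from $\Sigma$. A splitting of $E$, ordered by degree, determines a subbundle $Y_r\subseteq E/P$. Its fiber is the flag variety with Dynkin diagram $J_r$ and marked nodes $\Sigma$ (see Section \ref{sec:lef}).

\begin{theorem}\label{thm:lef}
Let $C=\bP^1$, and let $P$, $E$ and $d$ be arbitrary.
\begin{enumerate}
\item Every irreducible component of $\Sec_d(E/P)$ meets $\Sec_d(Y_1)$.
\item If $k=\mathbb{C}$, the inclusion $\Sec_d(Y_r)\subseteq\Sec_d(E/P)$ induces a bijection on $\pi_i$ for $i<2r-1$ and a surjection on $\pi_{2r-1}$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $E=\cO(e_1,\dots,e_{m+n})=\bigoplus\cO(e_i)$ with $e_1\le\dots\le e_{m+n}$, and let $r\le\min(m,n)$. For rank $n$ quotients, the inclusion in the theorem is
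\[
\Quot^{r,\,d-e_1-\dots-e_{n-r}}_{\bP^1}\bigl(\cO(e_{n-r+1},\dots,e_{n+r})\bigr)^\circ\hookrightarrow\Quot^{n,d}_{\bP^1}(E)^\circ ,
\]
obtained by adding $\cO(e_1,\dots,e_{n-r})$ to the quotient. So the homotopy groups of the target below degree $2r-1$ are computed from only $2r$ summands of $E$. For $r=1$ the source is irreducible or empty, and it meets every component of the target.
\end{example}

\begin{corollary}\label{cor:P1}
Let $C=\bP^1$, and suppose that each connected component of the subdiagram $\Sigma$ has type $A_1$ or $A_2$. Then $\Sec_d(E/P)$ is empty or connected for all $E$ and $d$.
\end{corollary}

\subsection{Complete flags}
Some condition on the marked nodes is necessary in Corollary \ref{cor:P1}. Let $\vec e=(e_1\le\dots\le e_n)$ and $\vec a=(a_1,\dots,a_n)$ be integer vectors. Let $\Fl(\vec e,\vec a)$ be the space of flags of subbundles
\[
\cO_{\bP^1}(\vec e)=E_0\supset E_1\supset\dots\supset E_n=0,\qquad E_{t-1}/E_t\cong\cO(a_t).
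\]
These are the spaces $\Sec_d(E/P)$ for a Borel subgroup $P$ of $\mathrm{GL}_n$.

\begin{theorem}\label{thm:flags}\leavevmode
\begin{enumerate}
\item There is a disconnected space $\Fl(\vec e,\vec a)$ with $n=8$.
\item For every $b\ge1$, there is a space $\Fl(\vec e,\vec a)$ with $n=12b+4$ which has at least $\binom{2b}{b}$ connected components.
\item Given $\vec e$ and $\vec a$ in binary, deciding whether $\Fl(\vec e,\vec a)\ne\emptyset$ is NP-complete.
\end{enumerate}
\end{theorem}

Several of our tools come from earlier work. Improving a Borel reduction one simple root at a time is the method of Harder's reduction theory \cite{Har69}. Ruled surfaces swept out by lines are used to connect sections in \cite{dJHS}. Translating curves into an open orbit of a parabolic subgroup is due to Perrin \cite{Per}, for the trivial bundle. The balancing data of Section \ref{sec:flags} extend those of \cite{LL}, where the idea is credited to E.~Larson. The main new step for Theorem \ref{thm:main} is Lemma \ref{lem:move}, which lets a section follow the reduction process without changing its degree. It requires no vanishing of obstructions.

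\section{Reduced Borel Sections}\label{sec:reduced}

\subsection{Conventions}
Since $H^2(C,\mathbb{G}_m)=0$, the bundle $E$ lifts to any central extension of $G$ by a torus. So we may assume that the derived group of $G$ is simply connected. Fix a maximal torus and a Borel subgroup $T\subset B\subseteq P$, and take the roots of $B$ to be the \emph{negative} roots. Let $\Delta$ be the set of simple roots, with reflections $s_\beta$. Choose characters $\omega_\beta$ of $T$ dual to the simple coroots, and put $\rho=\sum_{\beta\in\Delta}\omega_\beta$.

A character $\chi$ defines a line bundle $\cL_\chi=E\times^Bk_\chi$ on $E/B$. Let $P_\beta\supset B$ be the minimal parabolic of $\beta\in\Delta$. Then $\cL_\chi$ has degree $\pr{\chi}{\beta^\vee}$ on the fibers of $E/B\to E/P_\beta$, and $\cL_\beta$ is the relative tangent bundle. Our statements are unchanged if $\cO(1)$ is twisted by a line bundle from $C$. So we may assume that $\cO(1)$ on $E/P^\alpha$ pulls back to $\cL_{\omega_\alpha}$.

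A \emph{Borel section} is a section $F$ of $E/B\to C$. Its \emph{type} is the cocharacter $\lambda(F)$ defined by $\pr{\chi}{\lambda(F)}=\deg F^*\cL_\chi$. Torsors under connected reductive groups over $k(C)$ are trivial \cite[8.6]{BS}, and rational sections of projective bundles over $C$ extend. So Borel sections exist, and every section of $E/P$ or $E/P^\alpha$ lifts to one.

\subsection{Ruled surfaces and galleries}
For $\beta\in\Delta$, let $R_\beta(F)\subseteq E/B$ be the union of the fibers of $E/B\to E/P_\beta$ which meet $F$. It is a ruled surface over $C$. We write it as the bundle of lines $\bP(U)$ in a rank two vector bundle $U$, normalized so that $\cO_{\bP(U)}(1)=\cL_{\omega_\beta}$.

\begin{lemma}\label{lem:ruled}
Let $F'$ be a section of $R_\beta(F)$. Then $\lambda(F')=\lambda(F)-n\beta^\vee$ for an integer $n$.
\begin{enumerate}
\item If $F'\neq F$, then $\lambda(F')=s_\beta\lambda(F)+m\beta^\vee$ for an integer $m\ge0$.
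\item If $\pr{\beta}{\lambda(F)}>5g$, then $F'$ can be chosen with $n>2g$.
\item If $F'\ne F$, then $R_\beta(F)$ has a section $F''$ with
\[
\pr{\omega_\beta}{\lambda(F'')}=2g+\max\bigl(\pr{\omega_\beta}{\lambda(F)},\pr{\omega_\beta}{\lambda(F')}\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $\pr{\chi}{\beta^\vee}=0$, then the restriction of $\cL_\chi$ to $R_\beta(F)$ is pulled back from $C$. This gives the first assertion. On this surface we have $F^2=\pr{\beta}{\lambda(F)}$ and $F'^2=F^2-2n$. Since $(F-F')^2=0$, we get $F\cdot F'=F^2-n$, so (1) holds with $m=F\cdot F'$. By Nagata's theorem \cite{Nag}, every ruled surface over $C$ has a section of self-intersection at most $g$. This gives (2).

For (3), let $D$ be a line bundle of the required degree. The line subbundles of $U\otimes D$ given by $F$ and $F'$ have degree at least $2g$, and their direct sum has torsion cokernel. Hence $H^1(U\otimes D(-x))=0$ for all $x\in C$, so $U\otimes D$ is globally generated. A general section vanishes nowhere, and it defines $F''$.
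\end{proof}

Let $F,F'$ be any two Borel sections. By the Bruhat decomposition over $k(C)$, they are joined by a \emph{minimal gallery}. This is a sequence of Borel sections $F=F_0,\dots,F_\ell=F'$, together with a reduced word $s_{\beta_1}\cdots s_{\beta_\ell}$, such that $F_i$ is a section of $R_{\beta_i}(F_{i-1})$ different from $F_{i-1}$. Since the word is reduced, the roots
\[
\gamma_t=s_{\beta_1}\cdots s_{\beta_{t-1}}\beta_t,\qquad \eta_{t,i}=s_{\beta_i}\cdots s_{\beta_{t+1}}\beta_t\quad(t\le i)
\]
are positive, and the $\gamma_t$ are distinct. In particular $\sum_t\hgt\gamma_t\le N$. Iterating Lemma \ref{lem:ruled}(1) gives $\lambda(F_i)=s_{\beta_i}\cdots s_{\beta_1}\lambda(F)+\sum_{t\le i}m_t\eta_{t,i}^\vee$ with $m_t\ge0$. Expanding the first term, we obtain
\begin{equation}\label{eq:gallery}
\lambda(F_i)-\lambda(F)=\sum_{t\le i}\Bigl(-\pr{\gamma_t}{\lambda(F)}\,\beta_t^\vee+m_t\,\eta_{t,i}^\vee\Bigr).
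\end{equation}
Therefore, for every $\alpha\in\Delta$,
\begin{equation}\label{eq:lower}
\pr{\omega_\alpha}{\lambda(F')}\ \ge\ \pr{\omega_\alpha}{\lambda(F)}-\sum_{t:\,\beta_t=\alpha}\pr{\gamma_t}{\lambda(F)} .
\end{equation}
Fixing $F$, we see that $\pr{\omega_\alpha}{\lambda(F')}$ and $\pr{\rho}{\lambda(F')}$ are bounded below as $F'$ varies. In particular the second minima are well defined.

\subsection{Bounds for reduced sections}

\begin{definition}
A Borel section $F$ is \emph{reduced} if $\pr{\beta}{\lambda(F)}\le5g$ for all $\beta\in\Delta$. For any Borel section $F$ and $\alpha\in\Sigma$, we write $F_\alpha$ for the induced section of $E/P^\alpha$, and we put
\[
h_\alpha(F)=\pr{\omega_\alpha}{\lambda(F)}=\deg F_\alpha,\qquad q_\alpha(F)=\pr{\omega_\alpha-\alpha}{\lambda(F)}.
\]
\end{definition}

The numbers $\pr{\beta}{\lambda(F)}$ of a reduced section are very negative when $E$ is very unstable. The next estimate is insensitive to this, which is why our results are uniform in $E$.

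\begin{proposition}\label{prop:bound}
Let $F_0,\dots,F_\ell$ be a minimal gallery between reduced Borel sections $F$ and $F'$. Then for all $i$ and all $\alpha\in\Sigma$,
\[
h_\alpha(F_i),\ q_\alpha(F_i)\ \le\ \delta_\alpha(E)+95Ng .
\]
\end{proposition}
\begin{proof}
We first treat $i=0$. There is a section of $E/P^\alpha$ which differs from $F_\alpha$ and has degree at most $\delta_\alpha(E)$. Lift it to a Borel section, and apply \eqref{eq:lower} to a minimal gallery from $F$ to this lift. The root $\alpha$ occurs in this gallery, since steps of other types do not change the image in $E/P^\alpha$. For the first $t$ with $\beta_t=\alpha$, the coefficient of $\alpha$ in $\gamma_t$ is $1$. So $\sum_{\beta_t=\alpha}\gamma_t$ is the sum of $\alpha$ and at most $N-1$ further simple roots. Since $F$ is reduced, \eqref{eq:lower} gives $\delta_\alpha(E)\ge q_\alpha(F)-5(N-1)g$. Also $h_\alpha(F)\le q_\alpha(F)+5g$. Thus
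\begin{equation}\label{eq:start}
h_\alpha(F),\ q_\alpha(F)\ \le\ \delta_\alpha(E)+5Ng .
\end{equation}

Now return to the gallery from $F$ to $F'$, and put $b_t=5g\hgt\gamma_t-\pr{\gamma_t}{\lambda(F)}\ge0$. Then \eqref{eq:gallery} reads
\[
\lambda(F_i)-\lambda(F)=\sum_{t\le i}\Bigl((b_t-5g\hgt\gamma_t)\beta_t^\vee+m_t\eta_{t,i}^\vee\Bigr).
\]
Taking $i=\ell$ and pairing with $\rho$ gives
\[
\pr{\rho}{\lambda(F')-\lambda(F)}\ge\sum_t(b_t+m_t)-5Ng .
\]
Since $F'$ is also reduced, the same argument in the other direction gives $\pr{\rho}{\lambda(F)-\lambda(F')}\ge-5Ng$. Hence $\sum_t(b_t+m_t)\le10Ng$, and each $\lambda(F_i)-\lambda(F)$ is a sum of at most $15Ng$ coroots. The coefficients of a coroot in the simple coroots are at most $6$ in absolute value. So $\omega_\alpha$ and $s_\alpha\omega_\alpha=\omega_\alpha-\alpha$ take values at most $90Ng$ on $\lambda(F_i)-\lambda(F)$. Adding this to \eqref{eq:start} proves the proposition.
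\end{proof}

\section{Connectedness}
This section contains the proof of Theorem \ref{thm:main}. Assume that $P$ is sparse. Fix line bundles $L_\alpha$ of degree $d_\alpha$, and let $S$ be the corresponding fiber of the Abel map. For $\sigma,\sigma'\in S$, write $\sigma\sim\sigma'$ if they are joined by a chain of rational curves in $S$. If an open subset of an affine space maps to $S$, then all points of its image are equivalent.

\subsection{Sections supported on lines}
The line bundle $\cO(1)$ embeds $E/P^\alpha$ in the bundle of lines $\bP(V_\alpha)$ of a vector bundle $V_\alpha$ on $C$, and $E/P$ is closed in the fiber product of the $\bP(V_\alpha)$. A point $\sigma\in S$ is thus represented by nowhere vanishing sections $u_\alpha\in H^0(V_\alpha\otimes L_\alpha)$, each unique up to scaling.

The fibers of $E/B\to E/P_\alpha$ map isomorphically to lines in the fibers of $\bP(V_\alpha)$. So a point of $E/B$ determines a point of $\bP(V_\alpha)$ and a line through it. Correspondingly, the pullback of $V_\alpha$ to $E/B$ contains a rank two subbundle which is an extension of $\cL_{\alpha-\omega_\alpha}$ by $\cL_{-\omega_\alpha}$. Restricting to a Borel section $F$, we obtain subbundles
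\[
M_\alpha(F)\subset W_\alpha(F)\subseteq V_\alpha
\]
of ranks one and two. They satisfy $\bP(M_\alpha(F))=F_\alpha$ and
\[
\deg M_\alpha(F)=-h_\alpha(F),\qquad\deg\bigl(W_\alpha(F)/M_\alpha(F)\bigr)=-q_\alpha(F).
\]
Let $S(F)\subseteq S$ be the set of sections with $u_\alpha\in H^0(W_\alpha(F)\otimes L_\alpha)$ for all $\alpha\in\Sigma$.

\begin{lemma}\label{lem:lines}\leavevmode
\begin{enumerate}
\item Any tuple of nowhere vanishing sections of the bundles $W_\alpha(F)\otimes L_\alpha$ defines a point of $S(F)$. In particular, all points of $S(F)$ are equivalent.
\item If $h_\alpha(F),q_\alpha(F)\le d_\alpha-2g$ for all $\alpha\in\Sigma$, then $S(F)\neq\emptyset$.
\item If $\alpha\in\Sigma$ and $F'$ is a section of $R_\alpha(F)$, then $S(F')=S(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be the parabolic generated by the $P_\alpha$ with $\alpha\in\Sigma$. Since $P$ is sparse, $Q/B\cong\prod_\alpha P_\alpha/B$. This product maps, through $G/P$, isomorphically onto the product of the corresponding lines in $\prod_\alpha G/P^\alpha$. Hence the fiber product of the $\bP(W_\alpha(F))$ over $C$ lies in $E/P$, and it depends only on the image of $F$ in $E/Q$. This proves (1) and (3). In (2), each $W_\alpha(F)\otimes L_\alpha$ is an extension of line bundles of degree at least $2g$. So it is globally generated, and a general section vanishes nowhere.
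\end{proof}

\subsection{Moving a section}
It remains to understand how $S(F)$ changes when $F$ moves in an unmarked direction.

\begin{definition}
A Borel section $F$ is \emph{adapted} to $\sigma\in S$ if $\sigma\in S(F)$ and, for each $\alpha\in\Sigma$, either $\sigma_\alpha=F_\alpha$ or $h_\alpha(F)\le d_\alpha-2g$.
\end{definition}

\begin{lemma}\label{lem:move}
Let $F$ be adapted to $\sigma$, and let $\beta\in\Delta\setminus\Sigma$. Let $F'$ be a section of $R_\beta(F)$ with $\lambda(F')=\lambda(F)-n\beta^\vee$ and $n\ge g$. Then $F'$ is adapted to some $\sigma'\sim\sigma$.
\end{lemma}
\begin{proof}
We may assume $F'\neq F$. Write $R=R_\beta(F)=\bP(U)$, with projection $p\colon R\to C$. Since $\beta\notin\Sigma$, the whole surface $R$ maps to the section $F_\alpha$ for each $\alpha\in\Sigma$. So all sections of $R$ have the same subbundle $M_\alpha=M_\alpha(F)$, and $\cL_{\alpha-\omega_\alpha}|_R$ is a subbundle of $p^*(V_\alpha/M_\alpha)$. We have
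\[
\cL_{\alpha-\omega_\alpha}|_R\cong\cO_{\bP(U)}(-k_\alpha)\otimes p^*A_\alpha^{-1},\qquad k_\alpha=-\pr{\alpha}{\beta^\vee}\ge0,
\]
for some line bundle $A_\alpha$ on $C$. Its inclusion therefore defines a map
\[
\nu_\alpha\colon U\to(V_\alpha/M_\alpha)\otimes A_\alpha
\]
which is homogeneous of degree $k_\alpha$ on fibers and is nonzero on nonzero vectors. If a local section $v$ of $U$ spans a section $F''$ of $R$, then $\nu_\alpha(v)$ spans $(W_\alpha(F'')/M_\alpha)\otimes A_\alpha$.

Let $D^{-1},D'^{-1}\subset U$ be the line subbundles given by $F$ and $F'$. The first is a nowhere vanishing section $v_0\in H^0(U\otimes D)$. Since $\deg(D\otimes D'^{-1})=n\ge g$, there is also a nonzero section
\[
v_1\in H^0(D'^{-1}\otimes D)\subseteq H^0(U\otimes D).
\]
For $t\in\bA^1$, put $v_t=(1-t)v_0+tv_1$. This is never the zero section, although it may have zeros. It generically spans a section $F_t$ of $R$, with $F_0=F$ and $F_1=F'$.

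Represent $\sigma$ by $(u_\alpha)$. Since $\sigma\in S(F)$ and $\nu_\alpha(v_0)$ vanishes nowhere, we can write
\[
u_\alpha\equiv f_\alpha\,\nu_\alpha(v_0)\pmod{M_\alpha},\qquad f_\alpha\in H^0(L_\alpha\otimes A_\alpha^{-1}\otimes D^{-k_\alpha}).
\]
Here $f_\alpha=0$ exactly when $\sigma_\alpha=F_\alpha$. Consider the space $Z$ of tuples $(t,(u'_\alpha))$, with $t\in\bA^1$ and $u'_\alpha\in H^0(V_\alpha\otimes L_\alpha)$, such that
\[
u'_\alpha=u_\alpha\ \text{ if }f_\alpha=0,\qquad u'_\alpha\equiv f_\alpha\,\nu_\alpha(v_t)\pmod{M_\alpha}\ \text{ if }f_\alpha\ne0 .
\]
If $f_\alpha\neq0$, then $M_\alpha\otimes L_\alpha$ has degree at least $2g$, because $F$ is adapted. So $H^1(M_\alpha\otimes L_\alpha)=0$, and $H^0(V_\alpha\otimes L_\alpha)$ surjects onto $H^0((V_\alpha/M_\alpha)\otimes L_\alpha)$. Linear splittings of these surjections identify $Z$ with an affine space.

At any point of $Z$, the section $u'_\alpha$ lies in the subbundle $W_\alpha(F_t)\otimes L_\alpha$ generically, hence everywhere. By Lemma \ref{lem:lines}(1), the open set $Z^\circ\subseteq Z$ where all $u'_\alpha$ are nowhere vanishing maps to $S$. Its image contains $\sigma$.

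We claim that $Z^\circ$ has a point with $t=1$. Suppose $f_\alpha\ne0$. Then $f_\alpha\nu_\alpha(v_1)$ has finitely many zeros, and a lift $u'_\alpha$ can vanish only at these points. The lifts form a torsor under $H^0(M_\alpha\otimes L_\alpha)$, and $M_\alpha\otimes L_\alpha$ is globally generated. So a general lift vanishes at none of them, which proves the claim.

The image of such a point is a section $\sigma'\in S(F')$ with $\sigma'\sim\sigma$. Since $F'_\alpha=F_\alpha$, and since $\sigma'_\alpha=F_\alpha$ whenever $\sigma_\alpha=F_\alpha$, the section $F'$ is adapted to $\sigma'$.
\end{proof}

\begin{proposition}\label{prop:descent}
Every $\sigma\in S$ is equivalent to a point of $S(F)$ for some reduced $F$.
\end{proposition}
\begin{proof}
Any Borel section lifting $\sigma$ is adapted to $\sigma$. Among all pairs $(\sigma',F)$ with $\sigma'\sim\sigma$ and $F$ adapted to $\sigma'$, choose one which minimizes $\pr{\rho}{\lambda(F)}$. This is possible by \eqref{eq:lower}.

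Suppose $\pr{\beta}{\lambda(F)}>5g$ for some $\beta\in\Delta$. Lemma \ref{lem:ruled}(2) gives a section $F'$ of $R_\beta(F)$ with $\lambda(F')=\lambda(F)-n\beta^\vee$ and $n>2g$. Thus $\pr{\rho}{\lambda(F')}<\pr{\rho}{\lambda(F)}$. If $\beta\notin\Sigma$, then Lemma \ref{lem:move} contradicts minimality.

If $\beta\in\Sigma$, then $\sigma'\in S(F')$ by Lemma \ref{lem:lines}(3), and $F'_\alpha=F_\alpha$ for $\alpha\ne\beta$. Both alternatives in the definition of an adapted section imply $h_\beta(F)\le d_\beta$. So $h_\beta(F')=h_\beta(F)-n\le d_\beta-2g$. Hence $F'$ is adapted to $\sigma'$, which again contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Reduced Borel sections exist: by Lemma \ref{lem:ruled}(2), any minimizer of $\pr{\rho}{\lambda(F)}$ is reduced. Let $F$ and $F'$ be reduced, and let $F_0,\dots,F_\ell$ be a minimal gallery between them. By Proposition \ref{prop:bound} and the hypothesis on $d$,
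\[
h_\alpha(F_i),\ q_\alpha(F_i)\le d_\alpha-8g\qquad\text{for all }i\text{ and all }\alpha\in\Sigma.
\]
So each $S(F_i)$ is nonempty and lies in a single equivalence class. We claim that this class does not depend on $i$.

If $\beta_i\in\Sigma$, then $S(F_{i-1})=S(F_i)$. Otherwise, let $F''$ be the section given by Lemma \ref{lem:ruled}(3) for $F_{i-1}$ and $F_i$. Its type is obtained from one of their types by adding $2g\beta_i^\vee$. Since $-\pr{\alpha}{\beta_i^\vee}\le3$, we get $h_\alpha(F'')\le d_\alpha-8g$ and $q_\alpha(F'')\le d_\alpha-2g$. Hence there is a point $\sigma\in S(F'')$, and $F''$ is adapted to it. Lemma \ref{lem:move} applies to the passage from $F''$ to $F_{i-1}$ and to the passage from $F''$ to $F_i$, with $n\ge2g$ in both cases. So $\sigma$ is equivalent to points of both $S(F_{i-1})$ and $S(F_i)$. This proves the claim.

Together with Proposition \ref{prop:descent}, the claim shows that $S$ is nonempty and consists of one equivalence class. In particular, every fiber of the Abel map is connected.

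Finally, fix a reduced $F$ and let the $L_\alpha$ vary. Since $H^1(W_\alpha(F)\otimes L_\alpha)=0$ for every $L_\alpha$ of degree $d_\alpha$, the union of the sets $S(F)$ is the image of an open subset of a product of projective bundles over the varieties $\Pic^{d_\alpha}(C)$. This union is irreducible and meets every fiber of the Abel map. So $\Sec_d(E/P)$ is connected.
\end{proof}

\section{A Lefschetz Theorem on $\bP^1$}\label{sec:lef}
Let $C=\bP^1$, and let $P$ be any parabolic. By the splitting theorem \cite{Gro,Har68}, $E$ is induced from a $T$-bundle $E_T$. After acting by the Weyl group, we may assume that every root of $B$ defines a line bundle of nonnegative degree.

Fix $r\ge1$. Let $H\supseteq T$ be the Levi subgroup with simple roots $J_r$. Let $B^+$ be the Borel subgroup opposite to $B$, and let $Q^+$ be the parabolic generated by $H$ and $B^+$. Then $HP/P$ is a closed subvariety of the open orbit $\Omega=Q^+P/P$. Both are stable under $T$, and we define
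\[
Y_r=E_T\times^T(HP/P)\ \subseteq\ \Omega_E=E_T\times^T\Omega\ \subseteq\ E/P .
\]
We will move sections into $\Omega_E$ by automorphisms of $E$, and then contract them onto $Y_r$.

\begin{lemma}\label{lem:codim}
The complement of $\Omega$ in $G/P$ has codimension at least $r+1$.
\end{lemma}
\begin{proof}
The complement is a union of cells $B^+wP/P$, where $w$ has minimal length in its coset and does not lie in the Weyl group of $H$. Such a cell has codimension $\ell(w)$. Each connected component of the support of $w$ contains a marked node; otherwise its letters could be moved to the right end of a reduced word and removed without changing the coset. The support also contains a node outside $J_r$. So it contains a path from that node to $\Sigma$, and such a path has at least $r+1$ nodes.
\end{proof}

Let $B_u$ be the unipotent radical of $B$, and let $\cU$ be the group of global sections of $E_T\times^TB_u$. It acts on $E/P$ over $\bP^1$. Writing $B_u$ as a product of root subgroups identifies $\cU$ with the space of sections of a direct sum of line bundles of nonnegative degree. So $\cU$ is an affine space, and in these coordinates evaluation $\cU\to B_u$ at any point of $\bP^1$ is a linear surjection.

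\begin{lemma}\label{lem:general}
For each section $\sigma$ of $E/P$, the set of $\phi\in\cU$ such that $\phi\sigma$ is not contained in $\Omega_E$ is closed of codimension at least $r$.
\end{lemma}
\begin{proof}
For $y\in G/P$, the map $B^+\times B_u\to G/P$ sending $(b,u)$ to $buy$ is flat, being an open immersion into $G$ followed by an orbit map. Since $\Omega$ is stable under $B^+$, Lemma \ref{lem:codim} shows that $\{u\in B_u:uy\notin\Omega\}$ has codimension at least $r+1$. Hence the closed set $\{(\phi,x):\phi\sigma(x)\notin\Omega_E\}$ has codimension at least $r+1$ in $\cU\times\bP^1$. Now project to $\cU$.
\end{proof}

\begin{lemma}\label{lem:contract}
There is an action of $\mathbb{G}_m$ on $\Sec_d(E/P)$ which preserves the open subset $\Sec_d(\Omega_E)$ and extends to a morphism
\[
\bA^1\times\Sec_d(\Omega_E)\to\Sec_d(\Omega_E).
\]
This morphism fixes $\Sec_d(Y_r)$ pointwise and sends $\{0\}\times\Sec_d(\Omega_E)$ into $\Sec_d(Y_r)$.
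\end{lemma}
\begin{proof}
Choose a cocharacter $\xi$ of $T$ which pairs to zero with $J_r$ and positively with the other simple roots. Conjugation by $\xi(t)$ extends to a family of homomorphisms $\bA^1\times Q^+\to Q^+$, which at $t=0$ is the projection to $H$. This family preserves the closed subgroup $Q^+\cap P$. So it descends to a $T$-equivariant morphism $\bA^1\times\Omega\to\Omega$ which contracts $\Omega$ onto $HP/P$. Twist it by $E_T$ and apply it to sections. The degree is constant in the resulting families.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lef}]
(1) Take $r=1$. The groups $\cU$ and $\mathbb{G}_m$ are connected, so they preserve each irreducible component of $\Sec_d(E/P)$. By Lemma \ref{lem:general}, each component meets $\Sec_d(\Omega_E)$. Since components are closed, Lemma \ref{lem:contract} shows that each one meets $\Sec_d(Y_1)$.

(2) Write $Z=\Sec_d(E/P)$ and $Z'=\Sec_d(\Omega_E)$, with the classical topology. By Lemma \ref{lem:contract}, $\Sec_d(Y_r)$ is a deformation retract of $Z'$. So it suffices to show that, for $i\le2r-1$, every map of pairs $f\colon(D^i,\partial D^i)\to(Z,Z')$ is homotopic, through maps of pairs, to a map into $Z'$.

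The space $Z$ admits a semialgebraic triangulation, and $Z'$ is open. So after a small homotopy we may assume that $f$ is semialgebraic. By Lemma \ref{lem:general}, the semialgebraic set
\[
\{(y,\phi)\in D^i\times\cU:\phi f(y)\notin Z'\}
\]
has real dimension at most $i+\dim_{\mathbb R}\cU-2r<\dim_{\mathbb R}\cU$. Hence there are elements $\phi\in\cU$, arbitrarily close to the identity, with $\phi f(D^i)\subseteq Z'$. A short path from the identity to $\phi$ keeps the compact set $f(\partial D^i)$ inside $Z'$, and it gives the required homotopy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:P1}]
Here $Y_1$ is a fiber product of complete flag bundles of vector bundles of rank two or three. By Theorem \ref{thm:lef}(1), it suffices to show that $\Fl(\vec e,\vec a)$ is irreducible or empty when $n\le3$. For $n=2$, it is the image of an open subset of $\Hom(\cO(a_2),E_0)$.

Let $n=3$. If $a_1<a_2$, the extension $E_0/E_2$ of $\cO(a_1)$ by $\cO(a_2)$ splits. So $\Fl(\vec e,\vec a)$ is the image of the open set of surjections in $\Hom(E_0,\cO(a_1)\oplus\cO(a_2))$.

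If $a_1\ge a_2$, every flag satisfies $\Ext^1(E_0/E_2,\cO(a_1))=0$. Consider the open subset of $\Hom(\cO(a_3),E_0)$ consisting of inclusions of subbundles $E_2$ with this property. Over it, the spaces $\Hom(E_0/E_2,\cO(a_1))$ form a vector bundle, and $\Fl(\vec e,\vec a)$ is the image of the open set of surjections in that bundle.
\end{proof}

\section{Realizable Flags and Disconnectedness}\label{sec:flags}

\subsection{Balancing data for flags}
Filter $E=\cO(\vec e)$ by the subbundles $E^{j}=\cO(e_j,\dots,e_n)$, with $E^{n+1}=0$. The \emph{position} of a flag $E_\bullet$ is the permutation $\pi$ defined by
\[
\pi(t)=\max\{j:E^j\cap E_{t-1}\not\subseteq E_t\}.
\]
It is the relative position of the two flags at the generic point of $\bP^1$. In particular,
\begin{equation}\label{eq:rank}
\#\{t'>t:\pi(t')\ge j\}=\operatorname{rk}(E_t\cap E^j),
\end{equation}
and this number is upper semicontinuous on $\Fl(\vec e,\vec a)$.

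\begin{definition}
A \emph{balancing datum} for a permutation $\pi$ consists of integers $\Gamma(t,t')\ge0$, which vanish unless $t<t'$ and $\pi(t)>\pi(t')$, such that
\[
a_t-e_{\pi(t)}=\sum_{t'}\Gamma(t,t')-\sum_{t'}\Gamma(t',t)\qquad\text{for all }t .
\]
\end{definition}

\begin{proposition}\label{prop:balance}
The space $\Fl(\vec e,\vec a)$ contains a flag of position $\pi$ if and only if $\pi$ has a balancing datum.
\end{proposition}
\begin{proof}
We allow $\vec e$ to be any integer vector, and prove by induction on $n$ that a balancing datum exists if and only if some bundle has both a filtration $E^\bullet$ with $E^j/E^{j+1}\cong\cO(e_j)$ and a flag of degrees $\vec a$ in position $\pi$. This suffices, because $E^\bullet$ splits when $\vec e$ is weakly increasing. The case $n=1$ is clear. Put $i=\pi(1)$.

Given the two filtrations, let $\varphi\colon E\to\cO(a_1)$ be the quotient by $E_1$. Then $\varphi(E^{i+1})=0$ and $\varphi(E^i)\cong\cO(e_i)$. For $j<i$, put
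\begin{equation}\label{eq:length}
c_j=\operatorname{length}\bigl(\varphi(E^j)/\varphi(E^{j+1})\bigr),
\end{equation}
and put $c_j=0$ for $j>i$. Then $\sum_{j\ne i}c_j=a_1-e_i$. The induced filtration of $E_1$ has graded pieces $\cO(e_j-c_j)$ for $j\neq i$. By induction we get a balancing datum for $E_1$, and setting $\Gamma(1,t)=c_{\pi(t)}$ for $t>1$ extends it to one for $E$.

Conversely, given $\Gamma$, put $c_{\pi(t)}=\Gamma(1,t)$ for $t>1$. By induction there is a bundle $E_1$ with a filtration of degrees $(e_j-c_j)_{j\ne i}$ and a flag of degrees $a_2,\dots,a_n$ in the required position. Let $\tilde E=E_1\oplus\cO(e_i)$, filtered with the new summand in place $i$.

For each $j<i$, choose $c_j$ points of $\bP^1$, with all chosen points distinct. At each such point $x$, choose a vector in the fiber $\tilde E^j_x$ which lies in neither $\tilde E^{j+1}_x$ nor $(E_1)_x$. Enlarge $\tilde E$ to a bundle $E$ by allowing simple poles in these directions, and filter $E$ by the saturations of the $\tilde E^j$. A point chosen for $j$ raises the degree of the $j$-th graded piece by one and leaves the other degrees unchanged. The subsheaf $E_1$ remains saturated, and $E/E_1$ has degree $e_i+\sum c_j=a_1$. The position is unchanged, since it is computed at the generic point.
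\end{proof}

We call the indices $t$ \emph{times}, and we say that $t$ is \emph{higher} than $t'$ if $\pi(t)>\pi(t')$. A positive value of $a_t-e_{\pi(t)}$ is a \emph{supply} at time $t$, and a negative value is a \emph{debt}. A balancing datum is a flow along the partial order ``earlier and higher''. Decomposing it into paths, we see that when $\sum a_t=\sum e_j$, a datum exists exactly when all debts can be paid out of earlier and higher supplies. Also, no flow enters the set $\{t:\pi(t)\ge j\}$, so the existence of a datum implies
\begin{equation}\label{eq:top}
\sum_{t:\,\pi(t)\ge j}a_t\ \ge\ e_j+\dots+e_n\qquad\text{for all }j.
\end{equation}

\begin{example}\label{ex:eight}
Let
\begin{align*}
\vec e&=(0,100,102,200,300,400,402,500),\\
\vec a&=(501,101,302,100,402,198,401,-1).
\end{align*}
Write $t\mapsto e_{\pi(t)}$. By \eqref{eq:top}, the times $1,3,6,8$ go to $500,300,200,0$. The times $\{2,4\}$ go to $\{100,102\}$, and the times $\{5,7\}$ go to $\{400,402\}$. So there are supplies of $1$ and $2$ at times $1$ and $3$, and debts of $2$ and $1$ at times $6$ and $8$. There are four cases.
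\begin{itemize}
\item $2\mapsto102$ and $7\mapsto402$. There are debts of $1$ at times $2$ and $7$, and only time $1$ can pay either one. This is impossible.
\item $2\mapsto100$ and $7\mapsto400$. There are debts of $2$ at times $4$ and $6$, and only times $1$ and $3$ can pay them. This is impossible.
\item $2\mapsto102$ and $7\mapsto400$. A datum is given by $\Gamma(1,2)=\Gamma(7,8)=1$ and $\Gamma(3,6)=2$.
\item $2\mapsto100$ and $7\mapsto402$. A datum is given by $\Gamma(1,7)=\Gamma(2,8)=1$ and $\Gamma(3,4)=\Gamma(5,6)=2$.
\end{itemize}
Thus $\Fl(\vec e,\vec a)$ is the disjoint union of two nonempty sets $Z_1$ and $Z_2$, given by the last two cases. The set $Z_2$ is closed, by \eqref{eq:rank} with $t=5$ and $j=7$.

In every datum for $Z_1$, the single unit of supply at time $1$ goes to time $2$. In every datum for $Z_2$, it goes to time $7$. So the length $c_7$ of \eqref{eq:length} is $0$ on $Z_1$ and $1$ on $Z_2$. Hence $Z_1$ is the locus where the nonzero linear form $\varphi|_{\cO(500)}$ divides the form $\varphi|_{\cO(402)}$. This is also a closed condition, so $\Fl(\vec e,\vec a)$ is disconnected.
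\end{example}

\subsection{Encoding the partition problem}
We now assemble $\vec e$ and $\vec a$ from blocks of two kinds.
\begin{itemize}
\item A \emph{single} of value $v$ at time $t$ contributes an entry $0$ to $\vec e$ and sets $a_t=v$.
\item A \emph{switch} of size $v>0$ at times $t<t'$ contributes entries $0,v$ to $\vec e$ and sets $a_t=v$ and $a_{t'}=0$.
\end{itemize}
Take a list of blocks, numbered $1,2,\dots$, whose times are all distinct. Add a block numbered $0$, which is a single at a new latest time, with value chosen so that $\sum a_t=\sum e_j$. Let $\Lambda$ be one more than the sum of the absolute values of all the entries so far. Add $i\Lambda$ to all entries of $\vec e$ and $\vec a$ in block $i$. Listed by blocks, $\vec e$ is then increasing.

If $\pi$ has a balancing datum, then it sends the times of each block to the entries of the same block. Indeed, otherwise \eqref{eq:top} fails for some $j$ which is the first index of a block, by the choice of $\Lambda$. So $\pi$ is determined by a state for each switch. We call a switch \emph{off} if its earlier time goes to its larger entry; it then contributes no supply or debt. Otherwise it is \emph{on}, and it contributes a supply $v$ at time $t$ and, just above it, a debt $v$ at time $t'$. By \eqref{eq:rank}, the locus of flags where a given switch is on is closed.

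Block $0$ is later and lower than all others, so it can absorb any unused supply. Hence $\pi$ has a datum if and only if the debts outside block $0$ can be paid. This is decided by the following procedure. Run through the supplies and debts outside block $0$ from lowest to highest, keeping a ledger. Enter each debt at its time. Use a supply at time $t$ to pay the unpaid debts later than $t$, earliest first, as far as it goes.

\begin{lemma}\label{lem:ledger}
A choice of states has a balancing datum if and only if the ledger ends empty.
\end{lemma}
\begin{proof}
Let $D(\tau)$ be the unpaid amount at times up to $\tau$. However a supply $v$ at time $t$ is used, $D(\tau)$ is unchanged for $\tau\le t$, and its new value for $\tau>t$ is at least $\max(D(t),D(\tau)-v)$. The procedure attains these bounds, and the bounds are monotone in $D$. By induction, the procedure minimizes every $D(\tau)$ at every stage.
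\end{proof}

\begin{proposition}\label{prop:partition}
Let $u_1,\dots,u_p$ be positive integers with sum $2b$. One can construct in polynomial time vectors $\vec e,\vec a$ of length $6p+4$ such that $\Fl(\vec e,\vec a)$ is a disjoint union of nonempty open and closed subsets, indexed by the subsets $I\subseteq\{1,\dots,p\}$ with $\sum_{i\in I}u_i=b$.
\end{proposition}
\begin{proof}
Use $6p+3$ times, ordered as
\begin{gather*}
x<y_1'<y_1<\dots<y_p'<y_p<o<z_p<z_p'<\dots<z_1<z_1'\\
<w_0<w_1'<w_1<\dots<w_p'<w_p .
\end{gather*}
The list of blocks begins with a single of value $-4b$ at $w_0$. For $i=1,\dots,p$ in turn, it continues with the following four blocks, which we call \emph{round $i$}:
\begin{enumerate}
\item a single of value $-u_i$ at $y_i$;
\item a switch $A_i$ of size $u_i+3b$ at $y_i'<z_i$;
\item a switch $B_i$ of size $3b$ at $z_i'<w_i$;
\item a single of value $u_i$ at $w_i'$.
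\end{enumerate}
It ends with a single of value $4b$ at $o$, followed by a single of value $b$ at $x$. Together with block $0$, this gives vectors of length $6p+4$.

Let $X$ be the unpaid amount at times before $o$, and let $Y$ be the total unpaid amount. Before round $1$ we have $X=0$ and $Y=4b$. The supply at $o$ reduces the total to $\max(X,Y-4b)$. So the ledger ends empty if and only if, after round $p$,
\begin{equation}\label{eq:final}
X\le b\qquad\text{and}\qquad Y\le5b .
\end{equation}

Before round $i$, all unpaid debts are at times $y_j,z_j,w_j$ with $j<i$. Hence round $i$ has the following effects.
\begin{itemize}
\item It does not decrease $Y$. Indeed, a switch enters at least as much as it pays, and block (4) pays at most what block (1) enters.
\item It increases $X$ by $u_i$ if $A_i$ is off, and it leaves $X$ unchanged if $A_i$ is on.
\item If $B_i$ is off, then block (4) has nothing to pay, so $Y$ increases by at least $u_i$.
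\item If both switches are on, the round leaves $u_i+3b$ unpaid at $z_i$ and $3b-u_i$ unpaid at $w_i$. So $Y\ge6b$.
\end{itemize}

Suppose \eqref{eq:final} holds. Then no round has both switches on. So round $i$ increases $X+Y$ by at least $u_i$, and by at least $2u_i$ if both switches are off. The total increase is at most $2b=\sum u_i$. Therefore exactly one switch is on in each round, and equality holds in \eqref{eq:final}. In particular, the set $I=\{i:A_i\text{ is off}\}$ satisfies $\sum_{i\in I}u_i=b$.

Conversely, given such a set $I$, turn on $B_i$ for $i\in I$ and $A_i$ for $i\notin I$, and leave the other switches off. At the start of round $i$ we have $X\le b$ and $Y\ge4b$. So at least $3b$ is unpaid at times later than $z_i'$, and the switch which is on uses its whole supply. If $i\in I$, then block (4) uses its whole supply as well. Thus $Y$ is unchanged for $i\in I$ and increases by exactly $u_i$ for $i\notin I$. Hence \eqref{eq:final} holds.

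By Proposition \ref{prop:balance} and Lemma \ref{lem:ledger}, the positions which occur in $\Fl(\vec e,\vec a)$ correspond exactly to the sets $I$. For each $i$, the loci where $A_i$ is on and where $B_i$ is on are closed and complementary. So the position is locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flags}]
Part (1) is Example \ref{ex:eight}. Part (2) is Proposition \ref{prop:partition} with $p=2b$ and all $u_i=1$. For (3), a permutation with a balancing datum is a certificate of nonemptiness. It has polynomial size, because the entries of an acyclic flow are bounded by the total supply. Proposition \ref{prop:partition} reduces the partition problem, which is NP-complete \cite{Kar}, to the nonemptiness of $\Fl(\vec e,\vec a)$.
\end{proof}

\end{document}
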